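# Multiply broken rational tori and the accuracy of the uniform semiclassical approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rational tori that break into any number $2m$ of periodic orbits, real or ghost. Under an analyticity condition, the action on the torus is exactly conjugate to a trigonometric polynomial of degree $m$. We prove that the resulting uniform approximation has an error of order $(\sigma/R)^{1+1/m}\min(1,\hbar/\sigma)$, with an explicit constant. Here $\sigma$ is the spread of the real actions and $R$ is the distance to the nearest omitted ghost action or singularity. The bound holds through all bifurcations of the included orbits and in the integrable limit. No formula built from the same actions and stabilities has a better exponent. For a kicked rotor with finitely many harmonics, including the ghosts gives an error $O(\hbar)$ uniformly in the weak kick strength.

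## 1. Introduction

The periodic orbits of an integrable map fill rational tori, each of which enters the trace formula through a Berry–Tabor term [1]. A perturbation leaves a chain of isolated orbits. These are described by Gutzwiller's formula [2] once their actions differ by much more than $\hbar$. In between, the chain has to be treated as a whole [3].

For a chain of two orbits, Tomsovic, Grinberg and Ullmo [4] and Sieber [5] expressed the joint contribution through Bessel functions, with coefficients fixed by the actions and stabilities. Zaitsev, Narevich and Prange [6] noticed that this need not reproduce the Berry–Tabor amplitude, and added a term which uses that amplitude as further input. Schomerus [7] treated four orbits by adding a second harmonic to the normal form. He found numerically that this pays off even when two of the orbits are complex 'ghosts' [8].

These approximations have been judged by numerical tests. The general theory of coalescing saddles [9] gives corrections of relative order $\hbar/\sigma$, where $\sigma$ is the spread of the actions, and distant saddles are known to govern the late terms of that expansion [10]. This gives no control for $\sigma\lesssim\hbar$, where the approximations are most needed. To our knowledge it has remained open how accurate they are there, and which ghosts ought to be included.

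In this work we answer both questions for chains of any length. We show that the normal form is exact and determine how far the actions fix it. We then bound the error for all values of $\sigma/\hbar$, and prove that the exponent in the bound is optimal. The formulae of [4, 5] and [7] are the cases $m=1$ and $m=2$. For $m=1$ we also find the sharp asymptotic constant. The results are illustrated for the kicked rotor.

## 2. Normal forms and uniform approximations

We consider area-preserving maps with Floquet operator $F$. After the integrations transverse to the torus, its contribution to $\operatorname{tr}F^n$ takes the standard form [3–6]

$$C=\frac{e^{-i\pi\nu/4}}{\sqrt{2\pi\hbar}}\int_0^{2\pi}a(\vartheta)\,e^{iS/\hbar}\,d\vartheta . \tag{1}$$

Here $a>0$, $\nu$ is an integer, and $S$ is the action of the trajectory that returns to its initial angle. We introduce a $2\pi$-periodic angle $\theta$ by $a\,d\vartheta=\bar a\,d\theta$ with constant $\bar a$, and write $\langle\cdot\rangle$ for the mean over a real period. Then

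$$C=\sqrt{2\pi/\hbar}\;e^{-i\pi\nu/4}\,\bar aK,\qquad K=\langle e^{iS(\theta)/\hbar}\rangle . \tag{2}$$

In the integrable limit $|K|=1$ and $\bar a$ is the Berry–Tabor amplitude. Errors in $K$ are therefore errors relative to the Berry–Tabor term.

The stationary points $\theta_j$ of $S$ are the periodic points, which we call orbits for short. Their actions are $S_j=S(\theta_j)$ and their stability amplitudes are

$$A_j=\bar a\,S''(\theta_j)^{-1/2},\qquad |A_j|=|2-\operatorname{tr}M_j|^{-1/2}, \tag{3}$$

with $M_j$ the monodromy matrix. The branch of the root (the Maslov phase) counts as part of the orbit data, also for ghosts.

We measure actions from a real reference value, and let angles range over the cylinder $\mathbb C/2\pi\mathbb Z$. The torus is called *$m$-fold broken with radius $R$* if there is a doubly connected domain $D$, symmetric under complex conjugation and containing the real circle, such that:

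- $S$ is holomorphic in $D$ and maps it properly onto the disc $|s|<R$;
- $D$ contains $2m$ stationary points, counted with multiplicity.

For such a domain to exist it suffices that $S$ is holomorphic in a closed strip, with $|S|<R$ on the real circle and $|S|\ge R$ on the edges. One takes for $D$ the component of $\{|S|<R\}$ containing the real circle, which has no holes by the maximum principle. At fixed $m$, the radius can be increased until $D$ runs into a further ghost or a singularity of $S$. We put

$$\sigma=\max_{\theta\ \rm real}|S(\theta)|,\qquad \rho=\max_{\theta_j\in D}|S_j|,\qquad \sigma\le\rho<R .$$

**(I)** *There are a real trigonometric polynomial $P$ of degree exactly $m$, and a conformal map $\theta(\varphi)$ from $G=\{|P|<R\}$ onto $D$, real and increasing for real $\varphi$, such that*

$$S(\theta(\varphi))=P(\varphi)=b_0+\sum_{k=1}^m b_k\cos(k\varphi+\alpha_k). \tag{4}$$

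*$P$ is unique up to a shift of $\varphi$.*

We adapt the gluing argument used for conformal models of analytic functions [11]. The part of $D$ with $|S|>\rho$ is a finite unbranched covering of the annulus $\rho<|s|<R$. It therefore consists of annuli, one at each of the two ends of $D$. These are mirror images and have the same degree $m'$. On each of them $S=w^{m'}$ in a conformal coordinate $w$.

Extend each annulus to a cap $|w|^{m'}>\rho$, including $w=\infty$. Together with the caps, $D$ is a Riemann sphere on which $S$ has two poles of order $m'$. Conjugation extends to an involution that exchanges the poles and fixes the real circle. Hence there is a coordinate $z=e^{i\varphi}$ in which the poles lie at $0$ and $\infty$ and the involution is $z\to1/\bar z$.

In this coordinate $S$ is a real trigonometric polynomial of degree $m'$. Its derivative has $2m'$ zeros, none of them in the caps, so $m'=m$. A conformal map between two such normal forms acts as a rotation of $w$. It extends over the caps and is thus a rotation of $z$. This proves (I).

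With $\Psi=d\theta/d\varphi$ we have exactly $K=\langle\Psi e^{iP/\hbar}\rangle$. Differentiating (4) twice at a simple stationary point gives

$$\bar a\,\Psi(\varphi_j)=A_j\,P''(\varphi_j)^{1/2}. \tag{5}$$

Let $\Psi_m$ be a trigonometric polynomial of degree at most $m$ that agrees with $\Psi$ at the $2m$ zeros of $P'$. At a bifurcation the zeros are counted with multiplicity, as in Hermite interpolation. Since $z^m\Psi_m$ is an arbitrary polynomial of degree at most $2m$, such a function exists and is unique up to a multiple of $P'$. The uniform approximation is

$$K_m=\langle\Psi_m e^{iP/\hbar}\rangle , \tag{6}$$

to which multiples of $P'$ do not contribute. By (5), the product $\bar aK_m$ depends only on $P$ and the amplitudes $A_j$. For $m=1$ it is the combination of $J_0$ and $J_1$ in [4, 5], and for $m=2$ it is the ansatz of [7].

In practice $P$ is found by matching its stationary values to the actions. The next statement says when this is unambiguous.

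**(II)** *Prescribe the actions of $2r\ge2$ simple real orbits in their order along the circle, alternating between maxima and minima. Prescribe also the actions of $g=m-r$ simple ghosts with $\operatorname{Im}\varphi>0$, assumed distinct and outside the interval $J$ spanned by the real actions. Place the first real orbit at $\varphi=0$. Then exactly one normal form fits the data if $g=0$, and exactly $r\,m^{g-1}$ fit if $g\ge1$.*

The case $g=0$ is classical [12]. Our count combines the gluing of half planes, as in [13], with the correspondence between transpositions and trees [14].

Let $N$ be a thin elliptical neighbourhood of $J$ that contains no ghost action, and consider $P$ on $\operatorname{Im}\varphi\ge0$. From each real orbit a curve leaves the circle on which $P$ is real and monotonic. It meets no ghost while $P\in N$. Nor can it return to the circle, for it would then cut off a bounded region with $\operatorname{Im}P=0$ on the whole boundary.

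Each of the $2r$ real arcs borders a conformal copy of one half of $N$. These copies are glued cyclically along the curves just described. They form an annulus which depends only on the real actions, and whose outer boundary covers $\partial N$ $r$ times. The rest of $P^{-1}(N)$ consists of $g$ discs, each mapped conformally onto $N$.

The monodromy along $\partial N$ is thus the permutation $c=(1\ldots r)$ of the $m$ sheets, where the labels $1,\ldots,r$ are fixed by the first orbit. The covering outside $N$ is specified by one transposition $\tau_i$ for each ghost. Since there is a single pole, $\tau_1\cdots\tau_g\,c$ must be an $m$-cycle.

Conversely, any such transpositions define a connected surface with one boundary circle and Euler characteristic $0+g+(1-g)=1$. This is a disc, and doubling it gives a normal form as in (I). Two choices give the same $P$ exactly when they differ by a relabelling of the other $g$ sheets. These relabellings act freely, because the monodromy is transitive.

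Now $c$ has $g+1$ cycles, of lengths $x_v=r,1,\ldots,1$. The product is an $m$-cycle exactly when the $\tau_i$ connect these cycles into a tree. For $g\ge1$, Cayley's formula gives

$$\sum_{\rm trees}\prod_v x_v^{\deg v}=\Big(\prod_v x_v\Big)\Big(\sum_v x_v\Big)^{g-1}=r\,m^{g-1}.$$

The $g!$ orderings of the edges cancel the $g!$ relabellings, which proves (II).

In particular, the matching procedure of [7] has a unique solution for such data, with or without ghosts. For $m\ge3$ and $g\ge1$ one also needs to know which sheets each ghost connects. In what follows, $P$ is always the normal form of (I).

## 3. Error estimates

To describe the size of the contribution we use the envelope

$$\mathcal E=\max_\gamma\Big|\frac1{2\pi}\int_\gamma e^{iP/\hbar}\,d\varphi\Big| ,$$

where $\gamma$ runs over the real arcs. It is of order $(\hbar/\sigma)^{1/2}$ for isolated orbits and is enhanced near bifurcations. Our main result is the following.

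**(III)** *If $R\ge8\rho$, then for every $\hbar>0$*

$$|K-K_m|\le16\,m\Big(\frac{4\sigma}{R}\Big)^{1+1/m}\min\Big(1,\frac\hbar\sigma\Big). \tag{7}$$

*Moreover, with a constant $c_m$ that depends only on $m$,*

$$|K-K_m|\le c_m\Big(\frac{\sigma}{R}\Big)^{1+1/m}\min\Big(1,\frac\hbar\sigma\Big)\,\mathcal E . \tag{8}$$

The included orbits may be arbitrarily close or degenerate, and no bound on the derivatives of $S$ is assumed.

The function $u=(\Psi-\Psi_m)/P'$ is holomorphic in $G$. Integration by parts gives

$$K-K_m=i\hbar\,\langle u'e^{iP/\hbar}\rangle=i\hbar\,\langle u'(e^{iP/\hbar}-1)\rangle , \tag{9}$$

so that $|K-K_m|\le\min(\sigma,\hbar)\,\langle|u'|\rangle$. We estimate $u'$ by extending $u$ to the whole $z$-sphere.

Choose $\rho<R_1<R_2<R$. Let $\chi$ be the continuous function of $|P|$ that equals $1$ below $R_1$, equals $0$ above $R_2$, and is linear in between. Put

$$U=\chi f-\frac{\Psi_m}{P'},\qquad f=\frac{\Psi}{P'}=\frac1{S'(\theta)} . \tag{10}$$

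Where $|P|<R_1$ we have $U=u$. Everywhere else $\Psi_m/P'$ is holomorphic, including at $z=0$ and $z=\infty$. Hence $U$ is a Lipschitz function on the sphere. The integral of its Jacobian vanishes by Stokes' theorem, so

$$E:=\int|\partial U|^2=\int|\bar\partial U|^2 .$$

These area integrals are conformally invariant, and we evaluate the second one in the variable $\theta$. We have $\bar\partial U=f\,\bar\partial\chi$. In the transition region $|\bar\partial\chi|=|S'|/[2(R_2-R_1)]$, so the factor $S'$ cancels and

$$E=\frac{\mathcal A}{4(R_2-R_1)^2}. \tag{11}$$

Here $\mathcal A$ is the area of the part of $D$ where $R_1<|S|<R_2$.

The maximum principle for $z^mP$ gives $|P|\le\sigma e^{m|\operatorname{Im}\varphi|}$. Thus $U=u$ in the strip $|\operatorname{Im}\varphi|<L$, where $L=m^{-1}\ln(R_1/\sigma)$. Writing $u=\sum u_ke^{ik\varphi}$ and integrating over this strip only, we get

$$E\ge2\pi\sum_k|k|\sinh(2|k|L)\,|u_k|^2\ge2\pi\sinh(2L)\,\langle|u'|^2\rangle . \tag{12}$$

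Together, (9), (11) and (12) give

$$|K-K_m|\le\frac{\min(\sigma,\hbar)}{R_2-R_1}\Big(\frac{\mathcal A}{8\pi\sinh2L}\Big)^{1/2}. \tag{13}$$

This bound requires only $R>\rho$.

Now let $R\ge8\rho$, and take $R_1=R/4$ and $R_2=R/2$. On each of the two end annuli write $S=e^{m\zeta}$, with $\zeta$ defined modulo $2\pi i$. Around any point of the transition region, the map $\zeta\mapsto\theta$ is injective, even modulo $2\pi$, on a disc of radius $d=(\ln2)/m$.

By Koebe's one-quarter theorem [15], the image of this disc contains a disc of radius $d\,|d\theta/d\zeta|/4$. That disc cannot overlap its own translate by $2\pi$, so $|d\theta/d\zeta|\le4\pi/d$. Each of the two transition annuli has area $2\pi d$ in $\zeta$. Hence

$$\mathcal A\le64\pi^3m/\ln2 .$$

With $X=R/4\sigma\ge2$ we also have

$$\sinh2L\ge\tfrac12X^{2/m}\big(1-16^{-1/m}\big)\ge\frac{15}{32m}X^{2/m}.$$

Inserting both estimates into (13) gives (7), because $256\pi^2/(15\ln2)<16^2$.

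For $\hbar\ge\sigma$ we have $\mathcal E\ge\cos1$, and (8) follows from (7). For $\hbar<\sigma$, one more integration by parts bounds the first average in (9) by

$$\mathcal E\Big(\max|u'|+\int_0^{2\pi}|u''|\,d\varphi\Big)\le(1+2\pi)\,\mathcal E\sum_kk^2|u_k| .$$

Since $L\ge(\ln2)/m$, the Cauchy–Schwarz inequality and (12) bound the sum by an $m$-dependent multiple of $E^{1/2}e^{-L}$. This gives (8) and completes the proof of (III).

The bound (7) does not vanish when $\hbar$ and the perturbation go to zero together. This cannot be avoided.

**(IV)** *For every $m$ and all sufficiently large $R/\sigma$, there are two $m$-fold broken tori of radius $R\ge8\rho$ with the same $P$ and the same amplitudes $A_j$, whose values of $\bar aK$ differ at some $\hbar$ by at least $c_m'(\sigma/R)^{1+1/m}$. Here $c'_m>0$ and $\frac12\le\bar a\le\frac32$. For $m\ge2$ both tori can be given the same $\bar a$.*

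Any formula that uses only these data gives the same answer for both tori. It therefore errs by at least half the difference for one of them, and the exponent in (7) is optimal.

To construct the tori, fix $P$ with simple stationary points, scaled so that $\sigma=1$. Let $v$ be $\sin\varphi$ or $\cos\varphi$, and put

$$\Psi_\pm=1\pm\eta P'v .$$

For large $R$, the set $G$ is an annulus contained in a strip $|\operatorname{Im}\varphi|\le Y$ with $e^{mY}=O(R)$. In this strip $P'v=O(R^{1+1/m})$. Taking $\eta$ to be a small fixed multiple of $R^{-1-1/m}$ therefore ensures $|\Psi_\pm-1|\le\frac12$ there.

Set $\bar a_\pm=\langle\Psi_\pm\rangle$ and $d\theta_\pm/d\varphi=\Psi_\pm/\bar a_\pm$. The maps $\theta_\pm$ commute with the shift by $2\pi$. They are injective, since their derivatives have positive real part on a convex set. Thus (4) defines two $m$-fold broken tori. Their amplitudes agree by (5), since $\Psi_\pm=1$ at the orbits, whereas

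$$\bar a_+K_+-\bar a_-K_-=2i\eta\hbar\,\langle v'e^{iP/\hbar}\rangle . \tag{14}$$

It remains to choose $P$ and $v$ so that this average does not vanish identically.

For $m=1$ take $P=\cos\varphi$ and $v=\sin\varphi$. The average is then $iJ_1(1/\hbar)$.

For $m\ge2$ take $v=\cos\varphi$ and $P\propto\cos\varphi+\sin2\varphi+\frac12\cos m\varphi$. If necessary, perturb $P$ slightly to make its stationary points simple, without introducing a term $\sin\varphi$. Then $\langle P'v\rangle=\langle P\sin\varphi\rangle=0$, so $\bar a_\pm=1$. On the other hand $\langle P^2\sin\varphi\rangle\ne0$, so the average in (14) has a non-zero term of order $\hbar^{-2}$. This proves (IV).

For the simple torus the constant can be determined as well.

**(V)** *Let $m=1$, with actions measured from the mean of the two real ones. As $R/\sigma\to\infty$, the supremum of $|K-K_1|$ over all tori and all $\hbar$ is asymptotic to*

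$$(1+2e^{-2})\,(\sigma/R)^2 . \tag{15}$$

Put $\sigma=1$, $P=\cos\varphi$ and $y=e^{-i\varphi}$, and choose the origin of $\theta$ so that $\langle\theta-\varphi\rangle=0$. The domain $G$ contains the annulus $Q^{-1}<|y|<Q$ with $Q=2R-1$.

As functions of $x=y/Q$, the maps $H=e^{-i\theta}/Q$ are univalent in $Q^{-2}<|x|<1$ and omit $0$ and $\infty$. They therefore form a normal family as $R\to\infty$. Since $\ln(H/x)$ is single-valued and has zero mean on every circle, no limit is constant. Each limit extends to a univalent function $x+a_2x^2+a_3x^3+\cdots$ on the unit disc.

Now $\Psi=xH'/H=\sum\psi_ky^k$, with $\psi_{-k}=\bar\psi_k$. Normality gives $|\psi_k|\le{\rm const}\,(2/Q)^{|k|}$, and along a convergent sequence $Q^2\psi_2\to2a_3-a_2^2$.

The harmonics $|k|\le1$ are reproduced exactly by $K_1$. Those with $|k|\ge3$ contribute $O(R^{-3})$ to both $K$ and $K_1$. The term $\sin2\varphi$ contributes to neither, and $\cos2\varphi$ is interpolated by $1$. Using $J_0(t)+J_2(t)=2J_1(t)/t$ we obtain, uniformly in $\hbar$,

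$$K-K_1=-4\hbar J_1(1/\hbar)\operatorname{Re}\psi_2+O(R^{-3}). \tag{16}$$

Since $\sup_\hbar|2\hbar J_1(1/\hbar)|=1$, it follows that $R^2\sup_\hbar|K-K_1|$ tends to $|\operatorname{Re}(a_3-\frac12a_2^2)|$. The Fekete–Szegő theorem [16] states that $|a_3-\frac12a_2^2|\le1+2e^{-2}$ for univalent functions, and that equality occurs. This is the upper bound.

For the lower bound, take an extremal function $H_0$, rotated so that $a_3-\frac12a_2^2$ is real. For $\lambda<1$ let $\Lambda(x)=\ln[H_0(\lambda x)/\lambda x]$. With $Q'=2R+1$, define

$$-i(\theta-\varphi)=\Lambda(y/Q')-\overline{\Lambda\big(1/(\bar yQ')\big)} .$$

Then $\theta$ is real for real $\varphi$. On $|y|=Q'$ the function $e^{-i\theta}/Q'$ converges, with its derivative, to the univalent function $H_0(\lambda x)/\lambda$, where $x=y/Q'$. For large $R$ the circles $|y|=Q'^{\pm1}$ are therefore mapped to nested Jordan curves. By the argument principle the map is injective between them, and in particular on $G$. The resulting tori have limiting error constant $\lambda^2(1+2e^{-2})$. Letting $\lambda\to1$ proves (V).

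Equation (16) also explains the correction proposed in [6]. It adds a multiple of $J_0+J_2$, fixed by the Berry–Tabor amplitude, and so lowers the error to $O(\sigma^3/R^3)$. By (IV), knowing this amplitude does not improve the exponent when $m\ge2$.

## 4. Results for a model system

We apply the results to the kicked rotor

$$F=\exp(-i\hat I^2/2\hbar)\,\exp(-i\epsilon W(\hat\vartheta)/\hbar),$$

where $W$ is a real trigonometric polynomial. The paths of $n$ steps with $\vartheta_n=\vartheta_0+2\pi k$ have the action

$$\sum_{j=0}^{n-1}\Big[\tfrac12(\vartheta_{j+1}-\vartheta_j)^2-\epsilon W(\vartheta_j)\Big].$$

At $\epsilon=0$ it has a non-degenerate stationary point in $\vartheta_1,\ldots,\vartheta_{n-1}$. On any fixed complex strip, the implicit function theorem then gives $a=n^{-1/2}+O(\epsilon)$, hence $\theta=\vartheta+O(\epsilon)$. Up to a constant,

$$S=\epsilon V,\qquad V=V_0+O(\epsilon),\qquad V_0(\theta)=-\sum_{j=0}^{n-1}W(\theta+2\pi kj/n). \tag{17}$$

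The next statement uses only the first two relations in (17), so it applies to other maps as well.

**(VI)** *Suppose that $V=V_0+O(\epsilon)$ on every fixed strip, where $V_0$ is a real trigonometric polynomial of degree $m\ge1$. Then there are $\epsilon_0,c>0$ such that, for $0<\epsilon<\epsilon_0$, the torus is $m$-fold broken and*

$$|K-K_m|\le c\,\min(\epsilon,\hbar)\,\mathcal E\qquad\text{for all }\hbar>0. \tag{18}$$

Measure actions in units of $\epsilon$, so that $\hbar$ is replaced by $\hbar/\epsilon$. Fix $R$ larger than 16 times the modulus of every stationary value of $V_0$, and fix a strip containing $\{|V_0|\le2R\}$.

For small $\epsilon$, each component of $\{|V|<R\}$ in the strip is relatively compact and so contains a zero of $V$. All these zeros lie in the connected set $\{|V_0|\le R/2\}$, on which $|V|<R$. Thus there is a single component $D$. By Rouché's theorem it contains $2m$ stationary points close to those of $V_0$, and $R\ge8\rho$.

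The function $f_0=1/V_0'$, expressed through $w=V_0^{1/m}$, is holomorphic for $|w|^m>R/8$, including at $w=\infty$. We may therefore regard it as a function on the caps constructed for $V$. On the transition annuli $R/4\le|w|^m\le R/2$, the inverse functions of $V$ and $V_0$ differ by $O(\epsilon)$, together with their derivatives. Hence $f-f_0=O(\epsilon)$ there.

Now replace $\chi f$ in (10) by $\chi f+(1-\chi)f_0$. This leaves $U$ unchanged where $\chi=1$, but gives $\bar\partial U=(f-f_0)\bar\partial\chi$ and $E=O(\epsilon^2)$. The remaining steps in the proof of (III) yield the bound $c\,\epsilon\min(1,\hbar/\epsilon)\,\mathcal E$, which is (18).

For the rotor, the corrections to the transverse stationary-phase integrals change $a$ and its derivative by $O(\hbar)$. By partial integration they change $K$ by $O(\hbar\mathcal E)$. The orbit formula (6) thus has an error $O(\hbar\mathcal E)$ all the way from the integrable torus to isolated orbits, whatever bifurcations occur within the chain.

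The effect of omitting ghosts is explicit for $n=1$, $k=0$ and

$$S=\epsilon(\cos\theta+\delta\cos2\theta-\delta),\qquad0<\delta<\tfrac14 .$$

There are two real orbits, so that $\sigma=\epsilon$, and two ghosts at $\cos\theta=-1/(4\delta)$. Leaving out the ghosts gives $R=\epsilon[1/(8\delta)+2\delta]$. For $\epsilon/\hbar\to0$ we have $K\to1$, while (5) and (6) give

$$K_1\to\tfrac12\big[(1+4\delta)^{-1/2}+(1-4\delta)^{-1/2}\big]=1+6\delta^2+O(\delta^4).$$

The error is $\frac3{32}(\sigma/R)^2$ to leading order, however small $\hbar$ is. It diverges as the ghosts approach their bifurcation. The twofold approximation $K_2$ is exact here. This is the kind of gain observed numerically for the kicked top in [7].

## 5. Conclusion

We have constructed uniform approximations for broken rational tori with any number of orbits and determined their accuracy. The error is controlled by the ratio of the real action spread to the nearest omitted action. Ghosts should therefore be included until this ratio is small, even when their individual contributions are negligible.

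The results assume the analyticity condition of section 2 and concern one-dimensional tori. For $m\ge2$ the exponent in (7) is optimal, but we do not claim this for the constant. Higher-dimensional tori require a different argument, since the normal form (4) rests on uniformization in one complex variable.
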